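\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The $p$-adic GKZ hypergeometric crystal and its toric boundary}
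\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li, Wan and Zhang showed that the $p$-adic GKZ hypergeometric complex is an overconvergent $F$-isocrystal over the locus of nondegenerate Laurent polynomials. We strengthen this theorem for all primes and all multiplicative characters. The isocrystal extends with logarithmic poles to the nondegenerate locus of the toric variety of the secondary fan, and it comes from a crystal whose Hodge numbers are exactly those of Adolphson and Sperber. At every monomial valuation of maximal rational rank we compute the tame part of the local monodromy, and find that the extension reaches no further torus fixed point. Outside an explicit finite set of primes we compute the whole local monodromy at these valuations. It is a sum, indexed by flags of circuits, of Artin--Schreier modules tensored with cohomology rings of toric orbifolds. The proofs combine Dwork's theory, Gamma series and $p$-adic stationary phase.
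\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The $p$-adic GKZ hypergeometric complex}
Let $A=(w_{ij})$ be an integral $(n\times N)$-matrix of rank $n$, with columns $w_1,\dots,w_N$. Write $\Delta$ for the convex hull of the columns and the origin, and $\delta$ for the cone they span. Put
$$V=n!\vol(\Delta),\qquad \omega(u)=\inf\{r\ge 0:\ u\in r\Delta\}\quad(u\in\delta).$$
Fix a prime $p$, a power $q$ of $p$, and $\gamma\in\frac1{q-1}\Z^n$. Set
$$\gamma'=\tfrac qp\gamma,\qquad M=\tfrac1{q-1}\Z^n\cap\delta,\qquad M_\gamma=(\gamma+\Z^n)\cap\delta .$$
Normalize $\ord p=1$, and let $\pi^{p-1}=-p$. Let $K$ be a finite totally ramified extension of $\Q_p$ containing $\pi$ and elements of valuation $\omega(u)/(p-1)$ for all $u\in M$. Denote its ring of integers by $R$ and a uniformizer by $\varpi$. We use the notation
\begin{gather*}
y_j=x_jt^{w_j},\qquad F=\sum_j y_j,\qquad F_i=t_i\frac{\partial F}{\partial t_i},\qquad \vartheta_j=x_j\frac{\partial}{\partial x_j},\\
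E_i=t_i\frac{\partial}{\partial t_i}+\pi F_i,\qquad \nabla_j=\vartheta_j+\pi y_j .
\end{gather*}
The \emph{$p$-adic GKZ hypergeometric complex} is the Koszul complex of $E_1,\dots,E_n$ on the overconvergent series $\sum_{u\in M_\gamma}a_u(x)t^u$. The $\nabla_j$ give it a connection. Let $\Fr$ be the substitution $x\mapsto x^p$. Let $\Psi$ send $t^{pu}$ to $t^u$ for $u\in M$ and kill the other monomials. The \emph{Dwork operator}
$$\alpha=\Psi\circ\prod_j\exp(\pi y_j-\pi y_j^p)$$
maps the complex for $\gamma$ to the pull-back by $\Fr$ of the complex for $\gamma'$. By Dwork's trace formula, its iterates compute the sums $\sum_{t\in(\mathbb F_q^*)^n}\chi(t)\psi(F(x,t))$, where $\chi$ is the character attached to $\gamma$.

Let $U_0\subset\mathbb A^N_{\mathbb F_p}$ be the locus where $F$ is nondegenerate with respect to $\Delta$. Fu, Li, Wan and Zhang \cite{FLWZ} proved the following when $\gamma=0$ or $\delta=\R^n$: over $U_0$ the complex has cohomology only in degree $n$, and this cohomology is an overconvergent $F$-isocrystal $\Hyp_\gamma$ of rank $V$. Liu and Zhang \cite{LZ} removed the restriction on $\gamma$, and proved concentration in degree $n$ on all of $\mathbb A^N$. Both papers use the exponents $\gamma+(\Z^n\cap\delta)$. This set is $M_\gamma$ in the cases of \cite{FLWZ}; in general we follow \cite{AS2}.

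These theorems concern rational coefficients and the open set $U_0$. Kedlaya's semistable reduction theorem \cite{Ke2} gives a logarithmic extension of $\Hyp_\gamma$, but only after an unspecified alteration. We construct an integral logarithmic extension on an explicit toric variety, and compute the obstruction to going further.

\subsection{The secondary toric variety}\label{secondary}
Let $\Lambda=\{\lambda\in\Z^N:A\lambda=0\}$. Call $\eta\in\R^N$ \emph{generic} if $\langle\eta,\lambda\rangle\neq0$ for all nonzero $\lambda\in\Lambda$. For such $\eta$, let $T_\eta$ be the set of those $J\subset\{1,\dots,N\}$ for which
\begin{equation}\label{face}
\langle\eta,\lambda\rangle>0\quad\text{whenever $0\neq\lambda\in\Lambda$ and $\lambda_j\ge0$ for all $j\notin J$.}
\end{equation}
If $T=T_\eta$ is not empty, it is a \emph{regular triangulation}: the cones spanned by $\{w_j\}_{j\in J}$, $J\in T$, form a simplicial fan with support $\delta$. For $u\in\delta$ let $c_T(u)\in\R^N_{\ge0}$ be the unique vector with support in $T$ such that $Ac_T(u)=u$. For a maximal simplex $\sigma$ put $d_\sigma=|\det(w_j)_{j\in\sigma}|$, and let $d'_\sigma$ be the prime-to-$p$ part of $d_\sigma$.

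Fix $m\geq 1$ such that $c_T(M)\subset\frac1m\Z^N$ for all $T$. Let $Q_T$ be the set of points of $\frac1m\Lambda$ in the cone generated by those $\lambda\in\Lambda$ with $\{j:\lambda_j<0\}\in T$. This cone is polyhedral, and $\eta$ is positive on it away from $0$. The schemes $\Spec R[Q_T]$ glue to the toric variety $\mathscr Y$ of the secondary fan; see \cite[Chapter 7]{GKZ} and \cite[Chapters 14, 15]{CLS}. We call the torus fixed point of $\Spec\mathbb F_p[Q_T]$ the \emph{cusp} of $T$.

A \emph{chart} $(Q,c)$ is either the chart $(\N^N,0)$ of $\mathbb A^N$ or a chart $(Q_T,c_T)$ of $\mathscr Y$. Put
$$e_u=x^{c(u)}t^u,\qquad S=\bigoplus_{u\in M}R[Q]\,e_u .$$
For $v\ge0$ the negative support of $v-c_T(Av)$ lies in $T$. Hence $S$ is a ring containing the $y_j$. Filter $S$ by giving $e_u$ the weight $\omega(u)$, and let $\bar F_i$ be the class of $F_i$ in $\gr^1S$.

\begin{definition}
A point $a$ of the special fiber of $\Spec R[Q]$ is \emph{nondegenerate} if $(\gr S\otimes k(a))/(\bar F_1,\dots,\bar F_n)$ is finite dimensional.
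\end{definition}

On $\mathbb A^N$ these are the points of $U_0$, by Kouchnirenko's criterion \cite{Ko}.

\begin{proposition}\label{cusp}
The cusp of $T$ is nondegenerate if and only if, for each maximal simplex $\sigma$, the vectors $w_j$ $(j\in\sigma)$ lie on a facet of $\Delta$ not containing the origin and $p\nmid d_\sigma$.
\end{proposition}

The condition on facets holds when $\eta$ is close to $(1,\dots,1)$. If some linear form takes the value $1$ on all columns, then it holds for every $T$, and $\mathscr Y$ is projective.

\subsection{The GKZ hypergeometric logarithmic crystal}
For $B=R[Q][1/h]$ let $B^\dagger$ be its weak completion and $B^\dagger_K=B^\dagger\otimes K$. Let $S^\dagger_\gamma$ be the space of overconvergent series $\sum_{u\in M_\gamma}a_ue_u$ over $B_K^\dagger$, defined precisely in \ref{spaces}. Let $C^\cdot(S^\dagger_\gamma)$ be the Koszul complex of the $E_i$ on it. By an overconvergent (logarithmic) $F$-isocrystal we mean a compatible system of finite free $B_K^\dagger$-modules with integrable (logarithmic) connection and Frobenius structure. In the absence of poles this is the usual notion \cite[2.5]{Be}.

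\begin{theorem}\label{main}
Let $A$, $p$, $\gamma$ be arbitrary, and let $Y$ be $\mathbb A^N$ or $\mathscr Y$. The nondegenerate locus $\mathscr U$ is open in the special fiber of $Y$. Each of its points has a neighborhood $\Spec B$ with the following properties.

(i) $H^k(C^\cdot(S_\gamma^\dagger))=0$ for $k\ne n$, and $\cH_\gamma=H^n(C^\cdot(S^\dagger_\gamma))$ is free of rank $V$ over $B_K^\dagger$. It is obtained from the cohomology of the algebraic complex by extension of scalars.

(ii) The $\nabla_j$ induce an integrable connection on $\cH_\gamma$, logarithmic with nilpotent residues if $Y=\mathscr Y$, and $\alpha:\cH_\gamma\to\Fr^*\cH_{\gamma'}$ is a horizontal isomorphism. These modules glue to an overconvergent (logarithmic) $F$-isocrystal on $\mathscr U$. For $Y=\mathbb A^N$ it is $\Hyp_\gamma$, and the isocrystals for $\mathbb A^N$ and for $\mathscr Y$ have the same inverse image on the torus $\Spec R[\frac1m\Z^N]$.

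(iii) There are free $B^\dagger$-lattices $\cH_\gamma^\circ\subset\cH_\gamma$, compatible with gluing and stable under the connection. In suitable bases of $\cH^\circ_\gamma$ and $\Fr^*\cH^\circ_{\gamma'}$, the matrix of $\alpha$ is diagonal, and the valuations $\omega_1,\dots,\omega_V$ of its entries are given by
$$\sum_{k=1}^VX^{\omega_k}=(1-X)^n\sum_{u\in M_{\gamma'}}X^{\omega(u)}.$$
\end{theorem}

Thus the dual of $\cH^\circ_\gamma$ is a logarithmic $F$-crystal. For $\gamma=0$ its Hodge polygon equals the polygon of Adolphson and Sperber \cite{AS1} at every point of $\mathscr U$, including the boundary.

\subsection{The tame part of the local monodromy}\label{tameintro}
From now on, whenever $\eta$ is used as a valuation, its coordinates are linearly independent over $\Q$. Let $\cR_\eta$ be the ring of series $\sum a_vx^v$ with exponents in $\frac1r\Z^N$ for some $r$ and coefficients in some finite extension of $K$, such that
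$$\ord a_v+\epsilon\langle\eta,v\rangle\to\infty\qquad(|v|\to\infty)$$
for all small $\epsilon>0$. This is the Robba ring of a fake annulus \cite{Ke1}, with all roots of the $x_j$ adjoined. If $U_0\ne\emptyset$, then $\Hyp_\gamma$ can be restricted to $\cR_\eta$ (see \ref{restrict}). We call the resulting module with connection the \emph{local monodromy} at $\eta$.

Given $T=T_\eta$, consider the vectors $\beta\in(\Z_{(p)}\cap[0,1))^N$ with $\supp\beta\in T$ and $A\beta\in\gamma+\Z^n$. Let $H_\beta$ be the quotient of $K[D_1,\dots,D_N]$ by the forms $\sum_jw_{ij}D_j$ and by the monomials $\prod_{j\in J}D_j$, where $J\cap\supp\beta=\emptyset$ and $J\cup\supp\beta\notin T$. Put
$$\mathbb H(A,\gamma,T)=\bigoplus_\beta H_\beta .$$
This is a part of the orbifold cohomology of the toric orbifold of $T$. It is zero if $T$ is empty.

\begin{theorem}\label{tame}
Let $p$ be any prime with $U_0\ne\emptyset$. The space of horizontal maps $\Hyp_\gamma\to\cR_\eta[\log x_1,\dots,\log x_N]$ is dual to $\mathbb H(A,\gamma,T_\eta)\otimes\overline{\Q}_p$. Its dimension is $\sum_\sigma d'_\sigma$, summed over the maximal simplices of $T_\eta$. It equals $V$ if and only if $T_\eta$ is nonempty and its cusp is nondegenerate.
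\end{theorem}

By Dwork's trick, a logarithmic $F$-isocrystal is unipotent on the tube of a cusp. So the extension in Theorem \ref{main} cannot be continued to any degenerate cusp, whatever the choice of $m$.

\subsection{The whole local monodromy}\label{wildintro}
Let $\bZ=(Z_1,\dots,Z_k)$, $k\ge0$, be a sequence of disjoint nonempty subsets of $\{1,\dots,N\}$, with union $Z$. Let $W_i$ be the span of the $w_j$ with $j\in Z_1\cup\dots\cup Z_i$, and put $W_0=0$, $W=W_k$. We call $\bZ$ a \emph{flag of circuits} if, for each $i$, the images of the $w_j$ $(j\in Z_i)$ in $W_i/W_{i-1}$ satisfy exactly one linear relation up to a scalar, and all its coefficients $\lambda_j$ are nonzero. We take the $\lambda_j$ to be the signed maximal minors of these vectors in the lattice $(W_i\cap\Z^n)/(W_{i-1}\cap\Z^n)$; if $W_i=W_{i-1}$, then $Z_i=\{j\}$ and $\lambda_j=1$. Put
$$d(\bZ)=\prod_{i=1}^k\Big|\sum_{j\in Z_i}\lambda_j\Big| .$$
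We call $p$ \emph{good} if it is odd and divides no nonzero $n\times n$ minor of $A$ and no nonzero $d(\bZ)$.

If $d(\bZ)\ne0$, there are a unique linear form $\ell$ on $W$ and unique real numbers $s_i$ with $\eta_j+\ell(w_j)=-s_i$ for $j\in Z_i$. The flag is \emph{adapted} to $\eta$ if $d(\bZ)\neq 0$ and $s_1>\dots>s_k>0$. To an adapted flag we attach two things.

First, extend $\ell$ to $\R^n$. Let $\bar A$ be the family of images of the $w_j$ $(j\notin Z)$ in $\Z^n/(W\cap\Z^n)$, and $\bar\gamma$ the image of $\gamma$. The heights $\bar\eta_j=\eta_j+\ell(w_j)$ are generic for $\bar A$, because $\ell(W\cap\Z^n)$ lies in the $\Q$-span of the $\eta_j$ with $j\in Z$. Put $T(\bZ)=T_{\bar\eta}$ and $\mathbb H(\bZ)=\mathbb H(\bar A,\bar\gamma,T(\bZ))$.

Second, on the torus with character group $W\cap\Z^n$ consider the binomial system
\begin{equation}\label{binomial}
x_j\tau^{w_j}=\lambda_j\zeta_i\qquad(j\in Z_i,\ 1\le i\le k)
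\end{equation}
in the unknowns $\tau,\zeta_1,\dots,\zeta_k$. It has $d(\bZ)$ solutions. Each $\tau$ is the leading term of a critical point of $F_Z=\sum_{j\in Z}y_j$, and we denote the critical value by $f_\tau$.

\begin{theorem}\label{wild}
Suppose $p$ is good. Then $U_0\neq\emptyset$, and for all $\gamma$ and $\eta$ there is an isomorphism
$$\Hyp_\gamma\otimes\cR_\eta\ \cong\ \bigoplus_{\bZ\ \mathrm{adapted}}\ \bigoplus_\tau\ \mathbb H(\bZ)\otimes\cR_\eta ,$$
under which $\nabla_j$ acts on the summand $(\bZ,\tau)$ as $\vartheta_j+\pi\vartheta_j(f_\tau)+\mathsf N_j$. Here $\mathsf N_j=D_j$ for $j\notin Z$, and for $j\in Z$ it is the linear form in the $D_l$ given in \ref{series}. The isomorphism is given by the explicit series (\ref{wildseries}), which involve only roots of the $x_j$ of order prime to $p$.
\end{theorem}

No nonresonance condition is imposed. The theorem names a covering over which $\Hyp_\gamma$ becomes unipotent at $\eta$: extract roots of the $x_j$, and solve the equations $X^p-X=f_\tau$ in characteristic $p$. The empty flag gives the tame part.

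For Kloosterman sums in $n$ variables, the only nonempty flag is the full circuit. One finds a single unipotent block if $\sum\eta_j>0$, and the $n+1$ exponentials with $f_\tau=(n+1)(x_1\cdots x_{n+1})^{1/(n+1)}$ if $\sum\eta_j<0$, in agreement with \cite{Ka}. Some restriction on $p$ is needed, since wild inertia at infinity acts irreducibly on the Kloosterman sheaf of rank $p$ \cite[1.14]{Ka}.

\subsection{Earlier work}
The Banach spaces and the splitting function of Section 2 are those of Dwork \cite{Dw} and Adolphson--Sperber \cite{AS1,AS2}. At a Teichm\"uller point of $U_0$, the divisibility in Theorem \ref{main} (iii) is the estimate behind their bound for the Newton polygon. The use of $\alpha$ to pass to overconvergent series goes back to Bourgeois \cite{Bo}; see also \cite{Li}.

Frobenius structures near a logarithmic pole were studied by Kedlaya \cite{Ke3} for hypergeometric equations in one variable, and by Bai, Pomerleano and Seidel \cite{BPS} for the one-parameter quantum connection of a toric Fano manifold. Over $\mathbb C$, logarithmic extensions of GKZ systems were constructed in \cite{RS,CCIT}, and our ring $S$ is the toric degeneration used in \cite{CCIT}. Gamma series with values in cohomology appear in \cite{Sti,BH}, and the negative support in Section 3 comes from \cite{SST}. The count of critical points in Section 4 is in the spirit of \cite{DFS,GW}.

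The paper is organized as follows. Section 1 treats the graded ring and proves Proposition \ref{cusp}. Theorem \ref{main} is proved in Section 2, Theorem \ref{tame} in Section 3, and Theorem \ref{wild} in Section 4. Section 5 lists what remains open.

\section{The graded ring}

\begin{lemma}\label{free}
Let $a$ be a nondegenerate point of a chart. There are $h\in R[Q]$ with $h(a)\ne0$ and a finite set $\cB\subset M$ such that, for $B=R[Q][1/h]$ and every $s$, the elements
$$F^\mu e_u\qquad(\mu\in\N^n,\ u\in\cB,\ |\mu|+\omega(u)\le s)$$
form a $B$-basis of the part of $S\otimes B$ of weight $\le s$. Here $F^\mu=\prod F_i^{\mu_i}$. All points of the special fiber of $\Spec B$ are nondegenerate. Moreover,
\begin{equation}\label{hodge}
\sum_{u\in\cB\cap M_\gamma}X^{\omega(u)}=(1-X)^n\sum_{u\in M_\gamma}X^{\omega(u)},\qquad \#(\cB\cap M_\gamma)=V.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho\geq1$ with $\omega(M)\subset\frac1\rho\Z$. Consider the monoid
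$$\tilde Q=\{(v,u,s):\ u\in M,\ v\in c(u)+Q,\ s\in\omega(u)+\tfrac1\rho\N\}.$$
Since $c$ and $\omega$ are piecewise linear, it is the set of lattice points of a rational polyhedral cone. By Hochster's theorem \cite{Ho}, $\mathbb F_p[\tilde Q]$ is Cohen--Macaulay. It is free over $\mathbb F_p[Q\times\frac1\rho\N]$, with basis indexed by $M$, so its fibers are Cohen--Macaulay too. The fiber at $(a,0)$ is $\gr S\otimes k(a)$, and it has dimension $n$ by the growth of its Hilbert function. Therefore the system of parameters $\bar F_1,\dots,\bar F_n$ is a regular sequence. The fiber is thus free over $k(a)[\bar F_1,\dots,\bar F_n]$, with a basis of monomials $e_u$ $(u\in\cB)$.

The algebra $\gr S/(\bar F_1,\dots,\bar F_n)$ is finitely generated and graded, and its fiber at $a$ vanishes in large degrees. Apply Nakayama's lemma to a long enough finite range of degrees. After inverting some $h$, the algebra vanishes in large degrees and is spanned by the $e_u$ with $u\in\cB$. So the $\bar F^\mu e_u$ span $\gr S\otimes B$. In each degree their number is the rank of a free module, as we see at $a$. Hence they form a basis, and the assertion for $S\otimes B$ follows.

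Multiplication by $F_i$ preserves the class of $u$ modulo $\Z^n$, which gives the first formula in (\ref{hodge}). The second follows by letting $X\to1$, since $\#\{u\in M_\gamma:\omega(u)\le s\}\sim\vol(\Delta)s^n$.
\end{proof}

\subsection{Proof of Proposition \ref{cusp}}
Consider the common refinement of $T$ and the fan over the faces of $\Delta$ not containing the origin. In the graded ring at the cusp, $e_ue_{u_1}$ equals $e_{u+u_1}$ if $u,u_1$ lie in one cone of this refinement, and is $0$ otherwise. So the spectrum is the union of the toric varieties $\Spec\mathbb F_p[M\cap\Sigma]$, where $\Sigma$ runs over the maximal cones.

Let $\Sigma$ be contained in the cone of $\sigma$. On this component $\bar F_i=\sum w_{ij}e_{w_j}$, summed over those $j\in\sigma$ with $w_j\in\Sigma$ and $\omega(w_j)=1$. If the $\bar F_i$ cut out only the origin, they are linearly independent. Then every $j\in\sigma$ occurs and $p\nmid d_\sigma$, which is the stated condition. Conversely, under that condition $\Sigma$ is the cone of $\sigma$, and the $\bar F_i$ have the same span as the $e_{w_j}$ $(j\in\sigma)$. These cut out only the origin. \qed

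\section{Dwork's theory over a toric base}

\subsection{Overconvergent series}\label{spaces}
Fix a chart, and $h$, $\cB$ as in Lemma \ref{free}. We treat all classes $\gamma$ at once; every construction respects the decomposition into classes. Let $B$ be a finitely generated $R[Q][1/h]$-algebra, flat over $R$, and write $S$ for $S\otimes B$.

Choose generators of $B$ over $R$. They define a degree on $B$. For rational $\epsilon>0$, let $\ord_\epsilon$ be the quotient on $B\otimes K$ of the Gauss valuation in which the generators have value $-\epsilon$, and let $B_\epsilon$ be the completion. Then $B_K^\dagger=\varinjlim B_\epsilon$. An element of $B$ of degree $\le k$ has $\ord_\epsilon\ge-k\epsilon$, and the $\varpi$-adic valuation satisfies $\ord\ge\ord_\epsilon$.

For $b>0$, let $S_{\epsilon,b}$ be the Banach $B_\epsilon$-module with orthogonal basis $\{e_u\}_{u\in M}$, where $e_u$ has valuation $-b\omega(u)$. For $b\ge0$ put
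$$S^\dagger(b)=\varinjlim_{\epsilon\downarrow0,\ b_1\downarrow b}S_{\epsilon,b_1},\qquad S^\dagger=S^\dagger(0).$$
Below, $C$ denotes constants independent of $\epsilon$, $b$ and $u$. As $c$ is Lipschitz, $e_ue_{u_1}$ is $e_{u+u_1}$ times an element of $B$ of degree at most $C\omega(u)$. So multiplication by $e_u$ lowers valuations in $S_{\epsilon,b}$ by at most $(b+C\epsilon)\omega(u)$, and $S^\dagger(b)$ is a ring. Multiplication by $y_j$ lowers them by at most $b+C\epsilon$.

Let $S'_{\epsilon,b}$ be the Banach module with orthogonal basis $\{F^\mu e_u\}_{\mu\in\N^n,\,u\in\cB}$, where $F^\mu e_u$ has valuation $-b(|\mu|+\omega(u))$. These modules have the same direct limit $S^\dagger(b)$, for the following reason. Take generators of $M\cap\Sigma$ for the cones $\Sigma$ of a fan on which $c$ and $\omega$ are linear. Each $e_u$ is a product of at most $C\omega(u)$ of the corresponding monomials, whose weights add up to $\omega(u)$. Each of these finitely many monomials acts on the basis $\cB$ by a fixed matrix over $B[F_1,\dots,F_n]$. Hence $e_u$ is a combination of basis elements $F^\mu e_{u_1}$ of weight $\le\omega(u)$, with coefficients of degree $\le C(\omega(u)+1)$. The analogous bound in the other direction is clear. So we have continuous maps $S_{\epsilon,b+C\epsilon}\to S'_{\epsilon,b}$ and $S'_{\epsilon,b+C\epsilon}\to S_{\epsilon,b}$.

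\subsection{The splitting function}
By Hensel's lemma, $\sum_{i\geq0} X^{p^i}/p^i$ has a zero $\pi_0\in\Q_p(\pi)$ with $\ord(\pi_0-\pi)>\frac1{p-1}$. Put
$$\pi_l=\sum_{i\le l}\frac{\pi_0^{p^i}}{p^i},\qquad H(X)=\sum_{l\ge0}\pi_lX^{p^l},\qquad \theta(X)=\exp\big(H(X)-H(X^p)\big).$$
Since $\pi_l=-\sum_{i>l}\pi_0^{p^i}/p^i$, we have
\begin{equation}\label{pil}
\ord(p^l\pi_l)\ge\frac{p^{l+1}}{p-1}-1 .
\end{equation}
The series $\theta$ is the Artin--Hasse exponential of $\pi_0X$. So the $k$-th coefficients of $\theta^{\pm1}$ have valuation at least $k/(p-1)$. For $l\ge1$, (\ref{pil}) gives $\ord\pi_l-\frac1{p-1}\ge p^l/2$. Hence $\exp(\pm(H(X)-\pi X))$ is overconvergent, and $g=\prod_j\exp(H(y_j)-\pi y_j)$ is a unit of $S^\dagger$. Conjugation by $g$ turns $E_i$, $\nabla_j$ and $\alpha$ into
\begin{gather*}
\tilde E_i=t_i\frac{\partial}{\partial t_i}+\sum_jw_{ij}\,y_jH'(y_j),\qquad \tilde\nabla_j=\vartheta_j+y_jH'(y_j),\\
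\tilde\alpha=\Psi\circ\Theta,\qquad\text{where }\Theta=\prod_j\theta(y_j).
\end{gather*}
Write $\tilde C^\cdot$ for the Koszul complex of the $\tilde E_i$.

\begin{lemma}\label{middle}
For $\frac1{p-1}\le b<\frac p{p-1}$, the cohomology of $\tilde C^\cdot(S^\dagger(b))$ lies in degree $n$, and is free over $B_K^\dagger$ with basis $\{e_u\}_{u\in\cB}$. If $e_u\equiv\sum_{u_1\in\cB}a_{u_1u}e_{u_1}$ in cohomology, then
\begin{equation}\label{reduction}
\ord a_{u_1u}\ge b_1\big(\omega(u_1)-\omega(u)\big)\qquad\text{for }\tfrac1{p-1}\le b_1\le\tfrac p{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
We work in $S'_{\epsilon,b_1}$ with $\frac1{p-1}<b_1<\frac p{p-1}$. The operator $\pi_0F_i$ lowers valuations by exactly $b_1-\frac1{p-1}>0$. Both $y_je_u$ and $(t_i\partial F_l/\partial t_i)e_u$, for $u\in\cB$, are fixed elements of $S$ of weight $\le\omega(u)+1$. So $y_j$ lowers valuations by at most $b_1+C\epsilon$, and by the Leibniz rule $t_i\partial/\partial t_i$ lowers them by at most $C\epsilon$. By (\ref{pil}), for $l\geq 1$ the loss caused by $p^l\pi_ly_j^{p^l}$ is smaller than that caused by $\pi_0F_i$ by at least
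$$(p^l-1)\Big(\frac p{p-1}-b_1\Big)-p^lC\epsilon .$$
Thus, for small $\epsilon$, the operator $\tilde E_i-\pi_0F_i$ has strictly smaller norm than $\pi_0F_i$.

It follows that $F^\mu e_u\mapsto\pi_0^{-|\mu|}\tilde E^\mu e_u$ is the identity plus a contraction, and so is an isometric automorphism. The $\tilde E^\mu e_u$ therefore form an orthogonal basis. In this basis the commuting operators $\tilde E_i$ act as multiplication by the variables of a Tate algebra. Their Koszul complex is then a resolution of $\bigoplus_{u\in\cB}B_\epsilon e_u$, and the projection to this module does not lower valuations. Passing to the limit gives the first assertion. We also get
$$\ord_\epsilon a_{u_1u}-b_1\omega(u_1)\ge-b_1\omega(u)-C\epsilon(\omega(u)+1).$$
Let $\epsilon\to0$. This proves (\ref{reduction}) inside the interval, hence also at its ends.
\end{proof}

Now take $B=R[Q][1/h]$. Let $S^{(r)}$ be the ring attached to $B[1/\Fr^r(h)]$, viewed as an $R[Q][1/h]$-algebra through $\Fr^r$. Since $\Fr^r(h)\equiv h^{p^r}\bmod\varpi$, inverting this element does not change $B_K^\dagger$ or the limits in \ref{spaces}. Because $c(pu)=pc(u)$, the map $\Psi:S^{(r)}\to S^{(r+1)}$ sends $e_{pu}$ to $e_u$. Thus $\Psi$ has no poles along the boundary.

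\begin{lemma}\label{frob}
For $0\le b<\frac1{p-1}$, the maps $p^{n-k}\tilde\alpha$ in degree $k$ form a quasi-isomorphism $\tilde C^\cdot(S^{(r)\dagger}(b))\to\tilde C^\cdot(S^{(r+1)\dagger}(pb))$.
\end{lemma}

\begin{proof}
We give the proof in the notation for $r=0$. The element $\Theta$ is a unit of $S^\dagger(b)$, and
$$\Theta\tilde E_i\Theta^{-1}=t_i\frac{\partial}{\partial t_i}+p\sum_jw_{ij}\,y_j^pH'(y_j^p).$$
These operators preserve the class of $u$ modulo $\frac p{q-1}\Z^n$. The map $\Psi$ identifies the summand of class zero with $S^{(1)\dagger}(pb)$, and the operators on it with $p\tilde E_i$.

On any other summand, some coordinate $u_i$ is a $p$-adic unit throughout, so $t_i\partial/\partial t_i$ is an isometric automorphism. By (\ref{pil}), the term $p^{l+1}\pi_ly_j^{p^{l+1}}$ raises valuations in $S_{\epsilon,b_1}$ by at least $p^{l+1}(\frac1{p-1}-b_1-C\epsilon)$. This is positive for $b_1$ near $b$ and small $\epsilon$. So the $i$-th operator is invertible on that summand, and its Koszul complex is acyclic.
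\end{proof}

\begin{proposition}\label{dagger}
The cohomology of each of $\tilde C^\cdot(S^\dagger)$ and $C^\cdot(S^\dagger)$ lies in degree $n$, and is free with basis $\{e_u\}_{u\in\cB}$. For each $b>0$ there is an $\epsilon>0$ such that the coordinates of the class of $e_u$ satisfy
\begin{equation}\label{growth}
\ord_\epsilon\ge-b\,\omega(u)-O(1)\qquad(u\in M).
\end{equation}
\end{proposition}

\begin{proof}
Let $0<b<\frac p{p-1}$, and choose $r$ with $\frac1{p-1}\le p^rb<\frac p{p-1}$. Apply Lemma \ref{frob} $r$ times, and then Lemma \ref{middle} to $S^{(r)}$. We find that the cohomology of $\tilde C^\cdot(S^\dagger(b))$ lies in degree $n$ and is free of rank $\#\cB$. For $b_1$ near $b$ and small $\epsilon$, the projection to cohomology is continuous from $S_{\epsilon,b_1}$ to some $B_{\epsilon_1}^{\#\cB}$.

Lift a basis of the cohomology to such an $S_{\epsilon,b_1}$, and approximate the lifts by elements of $S\otimes K$. Their classes form a matrix close to the identity, and so are again a basis. Hence $S\otimes K$ generates the cohomology for every $b$. The transition maps for decreasing $b$ are then surjections between free modules of equal rank, so they are bijective. Letting $b\to0$ proves the assertion for $\tilde C^\cdot(S^\dagger)$, and (\ref{growth}) expresses the continuity of the projection.

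Multiplication by $g$ is a bicontinuous isomorphism $\tilde C^\cdot(S^\dagger)\to C^\cdot(S^\dagger)$. By the same approximation, $S\otimes K$ generates $H^n(C^\cdot(S^\dagger))$. By Lemma \ref{free}, the $E^\mu e_u$ $(u\in\cB)$ form a basis of $S\otimes K$. So the algebraic complex has cohomology only in degree $n$, with basis $\{e_u\}_{u\in\cB}$. These elements therefore generate the free module $H^n(C^\cdot(S^\dagger))$ of rank $\#\cB$, and form a basis of it.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Openness and part (i) follow from Lemma \ref{free} and Proposition \ref{dagger}.

(ii) The proposition applies equally to $S^{(1)}$, with the same basis. So the cohomology of $S^{(1)\dagger}_{\gamma'}$ is $\Fr^*\cH_{\gamma'}$, and $\alpha$ is an isomorphism by Lemma \ref{frob} with $b=0$. Conjugation by $\prod_l\exp(\pi y_l-\pi y_l^p)$ turns $\nabla_j$ into $\vartheta_j+p\pi y_j^p$, and $\Psi$ carries this operator to $\Fr^*\nabla_j$. Hence $\alpha$ is horizontal.

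On $\mathbb A^N$ the operator $\nabla_j$ is $x_j$ times $\partial/\partial x_j+\pi t^{w_j}$, so the connection has no poles. Both this isocrystal and that of \cite{FLWZ} come from the algebraic cohomology, with Frobenius structures induced by the same operator. They therefore agree.

On a chart of $\mathscr Y$ we have $\sum_jw_{ij}\nabla_j=E_i$, because $Ac(u)=u$ and $AQ=0$. This operator is zero on cohomology. The logarithmic vector fields of $\mathscr Y$ are spanned by the $m\vartheta_j$, with the relations $\sum_jw_{ij}\vartheta_j=0$. So the $\nabla_j$ define a logarithmic connection. The Frobenius structure makes a residue conjugate to $q$ times its pull-back by $x\mapsto x^q$. Comparing valuations of the coefficients of the characteristic polynomial shows that the residue is nilpotent.

We have $c_T(u)-c_{T'}(u)\in Q_{T'}\cap(-Q_T)$. So on the intersection of two charts, $x^{c_T(u)-c_{T'}(u)}$ is a unit, and it and its inverse have degree $O(\omega(u))$. The complexes therefore glue. For the same reason, on $\Spec R[\frac1m\Z^N]$ one may replace $e_u$ by $t^u$. This identifies the two inverse images.

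(iii) For $i=0,1$ let $S^{[i]}\subset S^\dagger$ consist of the series $\sum a_ue_u$ with $\ord a_u\ge p^i\omega(u)/(p-1)$ for all $u$. Let $\cH^{[i]}$ be its image in $H^n(\tilde C^\cdot(S^\dagger))$. By (\ref{reduction}) and the continuity of the projection, $\cH^{[i]}$ is free over $B^\dagger$. A basis consists of the $e_u$ $(u\in\cB)$ multiplied by constants of valuation $p^i\omega(u)/(p-1)$.

Put $\cH^\circ=g\cH^{[0]}$. This does not depend on $\cB$, so these lattices glue. The set $S^{[0]}$ is a ring, stable under $m\vartheta_j$. It contains $\Theta^{\pm1}$, and by (\ref{pil}) it contains $y_jH'(y_j)$. On $\mathbb A^N$ it is also stable under $\partial/\partial x_j$ and contains $t^{w_j}H'(y_j)$. Hence $\cH^\circ$ is stable under the connection. Finally,
$$\tilde\alpha(S^{[0]})=\Psi(S^{[0]})=S^{(1)[1]},$$
so $\tilde\alpha$ maps $\cH^{[0]}_\gamma$ \emph{onto} $\Fr^*\cH^{[1]}_{\gamma'}$. The bases of $\cH^{[1]}_{\gamma'}$ and $\cH^{[0]}_{\gamma'}$ differ by factors of valuation $\omega(u)$, $u\in\cB\cap M_{\gamma'}$. Now apply (\ref{hodge}). \qed

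\section{Gamma series}

\subsection{Solutions at $\eta$}\label{restrict}
Suppose $U_0\ne\emptyset$, and take $B=R[x][1/h]$ as in Theorem \ref{main}. Put $\ord_{\epsilon\eta}(\sum a_vx^v)=\min(\ord a_v+\epsilon\langle\eta,v\rangle)$. Among the monomials of $h$ with unit coefficient, take the one on which $\eta$ is least. For small $\epsilon$ it strictly dominates all other terms of $h$. So $h$ is invertible in $\cR_\eta$, and the generators of $B$ have $\ord_{\epsilon\eta}\ge-C\epsilon$. This gives a map $B_K^\dagger\to\cR_\eta$, with $\ord_{\epsilon\eta}\ge\ord_{\epsilon_1}$ for $\epsilon\le\epsilon_1/C$.

By Theorem \ref{main} (i), a horizontal map from $\Hyp_\gamma$ is the same as a family $(\phi_u)_{u\in M_\gamma}$, the images of the $t^u$, satisfying
\begin{equation}\label{system}
\vartheta_j\phi_u=\pi x_j\phi_{u+w_j},\qquad \sum_jw_j\vartheta_j\phi_u=-u\,\phi_u .
\end{equation}
For a solution in $\cR_\eta[\log x]$, the $\phi_u$ have bounded degree in $\log x$ and exponents with a common denominator. By (\ref{growth}), for each $b>0$ and all small $\epsilon$,
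\begin{equation}\label{continuity}
\ord_{\epsilon\eta}\phi_u\ge-b\,\omega(u)-O(1).
\end{equation}

A \emph{positive monoid} is a finitely generated submonoid of $\Q^N$ on whose nonzero elements $\eta$ is positive. Let $\cR^+$ be the ring of series that are supported in finitely many translates of a positive monoid, have coefficients in a finite extension of $K$, and satisfy $\ord a_v\ge-O(\log(2+|v|))$. Then $\cR^+\subset\cR_\eta$.

\begin{lemma}\label{dimension}
For generic $\eta$, the dimension of $\mathbb H(A,\gamma,T_\eta)$ is $\sum_\sigma d'_\sigma$.
\end{lemma}

\begin{proof}
Use the linear relations to eliminate the $D_j$ with $j\in\supp\beta$. Then $H_\beta$ is the Stanley--Reisner ring of the link of $\supp\beta$, modulo a linear system of parameters. The link triangulates a ball or a sphere, so that ring is Cohen--Macaulay. Hence $\dim H_\beta$ is the number of maximal simplices containing $\supp\beta$ \cite[Chapters II, III]{St}. For a maximal $\sigma$, the vectors $\beta$ supported in $\sigma$ are the solutions of $\sum_{j\in\sigma}\beta_jw_j\equiv\gamma$ in $(\Z_{(p)}/\Z)^n$. By the Smith normal form, there are $d'_\sigma$ of them.
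\end{proof}

\begin{lemma}\label{factorial}
Let $\mathsf N$ be a nilpotent operator on a finite dimensional normed space. Let $a\in\Z_{(p)}$ have denominator dividing a fixed integer $r$. Then $\pi^{-k}\prod_{i=0}^{k-1}(a-i+\mathsf N)$ has valuation at least $-C\log(2+|a|+k)$, where $|a|$ is the real absolute value. The same holds for its inverse if no $a-i$ is zero.
\end{lemma}

\begin{proof}
The number of nonzero $a-i$ divisible by $p^s$ is $k/p^s+O(1)$, and is zero once $p^s>r(|a|+k)$. So their product has valuation $\frac k{p-1}+O(\log(2+|a|+k))$. The product of the factors $(1+\mathsf N/(a-i))^{\pm1}$ is a polynomial in $\mathsf N$ of bounded degree. Each of its terms has boundedly many denominators $a-i$, and each of these has valuation $O(\log(2+|a|+k))$.
\end{proof}

\subsection{The series}\label{gamma}
Let $T=T_\eta$. For $v\in\Q^N$ put $J(v)=\{j:v_j\notin\N\}$, and let $\mathbf 1_j$ be the $j$-th unit vector. For $v\in-\beta+\Z^N$ define
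$$G_v=\prod_j\pi^{v_j+\beta_j}\,\frac{\Gamma(1+D_j-\beta_j)}{\Gamma(1+D_j+v_j)}\in H_\beta .$$
Each quotient of Gamma functions stands for a finite product of linear factors, or for the inverse of such a product with nonzero constant term. We have $G_{-\beta}=1$ and
\begin{equation}\label{Gv}
(v_j+D_j)G_v=\pi G_{v-\mathbf 1_j},\qquad \ord G_v\ge-C\log(2+|v|),
\end{equation}
the estimate by Lemma \ref{factorial}. If $v_j$ is a negative integer, then $D_j$ divides $G_v$. Hence $G_v=0$ unless $J(v)\in T$. In that case, if $Av=-u$ with $u\in\delta$, the vector $v+c_T(u)$ has negative support in $T$ and lies in the cone of $Q_T$. Put $x^D=\exp(\sum D_j\log x_j)$ and
$$I_u=\sum_\beta\ \sum_{v\in-\beta+\Z^N,\ Av=-u}G_v\,x^{v+D}\qquad(u\in M_\gamma).$$
Then $I_u\in x^D\,\mathbb H(A,\gamma,T)\otimes\cR^+$. By (\ref{Gv}) and $\sum_jw_jD_j=0$, these series satisfy (\ref{system}).

\subsection{Proof of Theorem \ref{tame}}
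Each linear form $\xi$ on $\mathbb H(A,\gamma,T)\otimes\overline\Q_p$ gives a solution $\xi(I_u)$. The coefficient of $x^{-\beta}$ in $\xi(I_{A\beta})$ is the polynomial $\xi|_{H_\beta}(x^D)$ in $\log x$, and it determines $\xi|_{H_\beta}$. So $\xi\mapsto\xi(I)$ is injective. We show that it is surjective.

Let $\phi$ be a solution, and write $\partial_j=\partial/\partial(\log x_j)$. By the second equation in (\ref{system}),
$$\phi_u=\sum_{Av=-u}a_v(\log x)\,x^v$$
with polynomials $a_v$ killed by $\sum_jw_j\partial_j$. The first equation becomes
\begin{equation}\label{down}
(v_j+\partial_j)a_v=\pi a_{v-\mathbf 1_j}\qquad(-Av\in M_\gamma).
\end{equation}
Suppose $a_v\ne0$.

\emph{Step 1: $v\in\Z_{(p)}^N$.} If $\ord v_j<0$, then (\ref{down}) gives
$$\ord a_{v-k\mathbf 1_j}=\ord a_v+k\Big(\ord v_j-\frac1{p-1}\Big).$$
By (\ref{continuity}), the left side is at least $-k(b+\epsilon|\eta_j|)-O(1)$. For small $b$ and $\epsilon$ this is a contradiction.

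\emph{Step 2: $J(v)\in T$.} Let $\lambda=\lambda^+-\lambda^-\in\Lambda$ be nonzero, with $\lambda^-$ supported in $J(v)$. By (\ref{down}), $a_{v-k\lambda^-}$ is obtained from $a_v$, and also from $a_{v+k\lambda}$, by products of operators as in Lemma \ref{factorial}. The first product is invertible, because $v_j\notin\N$ on the support of $\lambda^-$. Hence $\ord a_{v+k\lambda}\le O(\log k)$. Since $\phi_{-Av}$ converges, we get $\langle\eta,\lambda\rangle\ge0$, and so $\langle\eta,\lambda\rangle>0$. This is condition (\ref{face}).

\emph{Step 3.} Write $v=\mu-\beta$ with $\mu\in\Z^N$ and $\beta\in[0,1)^N$. By Steps 1 and 2, $\beta$ is one of the vectors in \ref{tameintro}. By (\ref{down}), $a_{-\mu^--\beta}$ is obtained from $a_v$ by an invertible operator. It is also obtained by applying an operator to $a_{-\beta}$. So $a_{-\beta}\ne0$. Therefore $\phi$ is determined by the polynomials $a_{-\beta}$.

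If $J\cap\supp\beta=\emptyset$, then $\prod_{j\in J}\partial_j$ sends $a_{-\beta}$ to a multiple of $a_{v_1}$, where $v_1=-\beta-\sum_{j\in J}\mathbf 1_j$ and $J(v_1)=J\cup\supp\beta$. By Step 2 this is zero when $J\cup\supp\beta\notin T$. Thus $a_{-\beta}$ is killed by the ideal defining $H_\beta$, with $\partial_j$ in place of $D_j$. It is therefore $\xi(x^D)$ for a linear form $\xi$ on $H_\beta$. This proves surjectivity, and Lemma \ref{dimension} gives the dimension.

Finally, the convex hulls of $\{0\}\cup\{w_j\}_{j\in\sigma}$ lie in $\Delta$, have disjoint interiors, and have normalized volumes $d_\sigma$. So $\sum d'_\sigma\le\sum d_\sigma\le V$. Both inequalities are equalities exactly under the condition of Proposition \ref{cusp}. \qed

\section{Stationary phase}

In this section $p$ is good. Each $\lambda_j$ of a flag, and each nonzero maximal minor of $\bar A$, divides a nonzero maximal minor of $A$. These numbers are therefore $p$-adic units. By Proposition \ref{cusp} there is a nondegenerate cusp, so $U_0\neq\emptyset$ by openness. Let $\mathbb K$ be the algebraically closed field of Hahn series over $\overline\Q_p$, with exponents in $\Q^N$ ordered by $\eta$. Write $\val$ for its valuation. We have $\cR^+\subset\mathbb K$.

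\subsection{Critical points}\label{critical}
Fix an adapted flag $\bZ$, and put $L=W\cap\Z^n$. The exponent matrix of (\ref{binomial}) is block triangular, and its $i$-th block has determinant $\pm\sum_{j\in Z_i}\lambda_j$. So there are $d(\bZ)$ solutions. Each has the form
$$\tau^w=\tau_0(w)\,x^{\kappa(w)}\qquad(w\in L),$$
where $\tau_0$ is a character with unit values, and $\kappa:L\otimes\Q\to\Q^Z$ is a linear map independent of the solution. We have $\langle\eta,\kappa(w)\rangle=\ell(w)$. Each $\zeta_i$ is a unit times a monomial, with $\val\zeta_i=-s_i$.

Choose a basis of $L$ compatible with $W_1\subset\dots\subset W_k$, and put $t_a=\tau_a(1+z_a)$ in the corresponding coordinates. The variables fall into groups $z^{(1)},\dots,z^{(k)}$, some of which may be empty. Then
$$F_Z=\sum_i\zeta_if_i,\qquad f_i=\sum_{j\in Z_i}\lambda_j(1+z)^{w_j}\in\Z[[z^{(1)},\dots,z^{(i)}]].$$
At $z=0$ the derivatives of $f_i$ in the variables $z^{(i)}$ vanish. Its Hessian in these variables is $\sum_{j\in Z_i}\lambda_j\bar w_j\bar w_j^{\mathsf T}$, where $\bar w_j$ is the image of $w_j$ in $W_i/W_{i-1}$. By the Cauchy--Binet formula, the determinant of this Hessian is
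\begin{equation}\label{hessian}
\prod_{j\in Z_i}\lambda_j\cdot\sum_{j\in Z_i}\lambda_j,
\end{equation}
which is a unit.

Let $P\subset\Q^Z$ be the positive monoid generated by the exponents of the $\zeta_{i+1}/\zeta_i$ and of $1/\zeta_k$. Let $\mathcal O=R'[[P]]$ for a large enough finite extension $R'$ of $R$. Let $\mathfrak n\subset\mathcal O$ be the ideal of series without constant term.

\begin{lemma}\label{morse}
There are coordinates $z'_a$ on $\mathcal O[[z]]$ over $\mathcal O$, with $z_a\in(\mathfrak n,z')$, such that
$$F_Z=f_\tau+\sum_a\zeta_{(a)}z_a'^{\,2}.$$
Here $f_\tau\in\zeta_1\mathcal O$, and $\zeta_{(a)}=\zeta_i$ if $z_a$ is in the $i$-th group. Moreover, $\vartheta_jf_\tau\in\lambda_j\zeta_i(1+\mathfrak n)$ for $j\in Z_i$, and $\vartheta_jf_\tau=0$ for $j\notin Z$.
\end{lemma}

\begin{proof}
We eliminate the groups of variables in order. Before the $i$-th step we have a function $F^{(i)}$ of $z^{(i)},\dots,z^{(k)}$ with the following property. For each $l\ge i$, the derivative $\partial F^{(i)}/\partial z^{(l)}$ is divisible by $\zeta_l$. The quotient is congruent modulo $\mathfrak n$ to $\partial f_l/\partial z^{(l)}$, with the earlier groups $z^{(1)},\dots,z^{(i-1)}$ set to zero. This holds for $F^{(1)}=F_Z$.

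Divisibility by a monomial is a condition on supports. So $F^{(i)}$ minus its constant term lies in $\zeta_i\mathcal O[[z]]$. By (\ref{hessian}) and Hensel's lemma, the equations $\partial F^{(i)}/\partial z^{(i)}=0$ have a solution $z^{(i)}=\varphi$ with entries in $\mathfrak n\mathcal O[[z^{(i+1)},\dots,z^{(k)}]]$. Let $F^{(i+1)}=F^{(i)}|_{z^{(i)}=\varphi}$. Then $F^{(i)}-F^{(i+1)}$ is $\zeta_i$ times a quadratic form in $z^{(i)}-\varphi$ with invertible matrix over $\mathcal O[[z]]$. As $p$ is odd, this form is a sum of squares of new coordinates, after enlarging $R'$. The derivatives of $F^{(i+1)}$ are the restrictions of those of $F^{(i)}$, so the property is inherited.

At the end $f_\tau=F^{(k+1)}$ is the value of $F_Z$ at the critical point $z'=0$. Hence $\vartheta_jf_\tau$ is the value of $\vartheta_jF_Z$ there, which gives the last assertion.
\end{proof}

\subsection{Gaussian integrals}
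For a series $G=\sum_\mu G_\mu z'^\mu$ put
$$\langle G\rangle=\sum_\mu G_{2\mu}\prod_a\big(\tfrac12\big)_{\mu_a}(-\pi\zeta_{(a)})^{-\mu_a},\qquad
\oint G\,e^{\pi F_Z}dz'=e^{\pi f_\tau}\prod_a\zeta_{(a)}^{-1/2}\,\langle G\rangle .$$
Here $(\frac12)_k$ is the rising factorial, and $e^{\pi f_\tau}$ is a symbol with the usual derivatives. The sum converges formally because $1/\zeta_i\in\mathfrak n$.

The identity $(\frac12)_{k+1}=(k+\frac12)(\frac12)_k$ shows, monomial by monomial, that $\oint$ kills exact forms and commutes with $\vartheta_j$ taken at fixed $z'$. The derivation $\vartheta_j$ at fixed $t$ differs from this one by a vector field in $z'$. The Lie derivative of a top form along such a field is exact. So $\oint$ also commutes with $\vartheta_j$ at fixed $t$.

Let $u=u_0+\nu$. Here $u_0\in\frac1rL$ for a fixed $r$ prime to $p$, and $\nu$ is a fixed vector of $L\otimes H_\beta$ with nilpotent coordinates. Extend $\tau_0$ to $\frac1rL$, and put $t^u=\tau_0(u_0)x^{\kappa(u)}(1+z)^u$. Define
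$$\Phi(u)=\oint t^ue^{\pi F_Z}\frac{dt}t .$$
The two properties of $\oint$ give
\begin{equation}\label{Phi}
\vartheta_j\Phi(u)=\pi x_j\Phi(u+w_j)\quad(j\in Z),\qquad \sum_{j\in Z}w_j\vartheta_j\Phi(u)=-u\,\Phi(u).
\end{equation}
We can write
\begin{equation}\label{shape}
\Phi(u)=e^{\pi f_\tau}\prod_a\zeta_{(a)}^{-1/2}\cdot\tau_0(u_0)\,x^{\kappa(u)}\,\Phi^0(u),
\end{equation}
where $\Phi^0(u)=\langle(1+z)^u\mathsf J\rangle$ and $\mathsf J\in\mathcal O[[z']]^\times$ is defined by $dt/t=\mathsf J\,dz'$. The series $\Phi^0(u)$ is supported in $P$, and its constant term is a nonzero scalar independent of $u$.

Its coefficient at $x^v$ has valuation at least $-C\log(2+|v|)$, \emph{uniformly in $u_0$}. Indeed, $(1+z)^{u_0}$ has coefficients in $\Z_p$. The factor $(1+z)^\nu$ is a fixed polynomial in the $\log(1+z_a)$, so its coefficients satisfy a logarithmic bound. The substitution $z_a\in(\mathfrak n,z')$ preserves such a bound. Finally, Lemma \ref{factorial} applies to $(\frac12)_k/\pi^k$.

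\subsection{The series}\label{series}
Let $G_v$ be the elements of \ref{gamma} for $(\bar A,\bar\gamma,T(\bZ))$. Thus $v$, $\beta$ and $D$ are now indexed by the $j\notin Z$. The linear relations in $H_\beta$ say that $AD=\sum_{j\notin Z}w_jD_j$ lies in $L\otimes H_\beta$. Put $\mathsf N_j=D_j$ for $j\notin Z$, and $\mathsf N_j=\kappa_j(AD)$ for $j\in Z$. For $u\in M_\gamma$ define
\begin{equation}\label{wildseries}
I^\tau_u=\sum_\beta\ \sum_{\substack{v+\beta\ \mathrm{integral}\\ u+Av\in W}}G_v\,x^{v+D}\,\Phi(u+Av+AD).
\end{equation}
These series satisfy (\ref{system}). The first equation follows from (\ref{Gv}) for $j\notin Z$, and from (\ref{Phi}) for $j\in Z$. For the second, $\sum_jw_j\vartheta_j$ multiplies each term by $A(v+D)-(u+Av+AD)=-u$.

By (\ref{shape}), the term of index $v$ carries the monomial with exponent $v+\kappa(u+Av)$. The value of $\eta$ on it is $\langle\bar\eta,v\rangle+\ell(u)$. By \ref{gamma}, the $v$ with $G_v\ne0$ lie in a translate of a rational polyhedral cone on which $\bar\eta$ is positive away from $0$. The estimates for $G_v$ and $\Phi^0$ now give
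$$I_u^\tau=e^{\pi f_\tau}x^{\mathsf N}\hat I_u^\tau,\qquad \hat I^\tau_u\in\mathbb H(\bZ)\otimes\cR^+ .$$
All exponents have denominators prime to $p$.

\begin{lemma}\label{count}
We have $V\le\sum_{\bZ}d(\bZ)\dim\mathbb H(\bZ)$, summed over the adapted flags.
\end{lemma}

\begin{proof}
By Lemma \ref{free}, the map $(F_1,\dots,F_n):\Spec\mathbb K[\Z^n\cap\delta]\to\mathbb A^n_{\mathbb K}$ is finite of degree $V$. So for a general $\xi\in\overline\Q_p^{\,n}$, the system
\begin{equation}\label{crit}
\sum_jw_jy_j=\xi
\end{equation}
has $V$ distinct solutions $t\in(\mathbb K^*)^n$. We choose $\xi$ outside every proper subspace spanned by columns.

For a solution put $\nu_j=\val y_j$. Let $-s_1<\dots<-s_k$ be the negative values of the $\nu_j$. Let $Z_i=\{j:\nu_j=-s_i\}$ and $\sigma=\{j:\nu_j=0\}$, and define $Z$, $W_i$, $W$ as in \ref{wildintro}. Reduce (\ref{crit}) modulo $W_{i-1}$ and take leading terms. We get a relation among the images of the $w_j$ $(j\in Z_i)$ with all coefficients nonzero. Hence $\dim W_i/W_{i-1}\le|Z_i|-1$, and $k\le|Z|-\dim W$. Reducing modulo $W$ shows that the $w_j$ $(j\in\sigma)$ span $\R^n/W$. So the $\Q$-span of the numbers $\nu_j$ has dimension at most
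$$k+N-|Z|-|\sigma|\le N-n .$$
On the other hand, $\langle\nu,\lambda\rangle=\langle\eta,\lambda\rangle$ on $\Lambda$, and this map is injective. So the dimension is at least $N-n$, and equality holds throughout. Thus $\bZ$ is a flag of circuits, and $\sigma$ gives a basis of $\R^n/W$.

The relations supported in $Z_1\cup\dots\cup Z_i$ form a lattice of rank $i$. If $\sum_{j\in Z_i}\lambda_j$ were zero, $\nu$ would embed this lattice in the $\Q$-span of $s_1,\dots,s_{i-1}$, which is impossible. So $\bZ$ is adapted, with $\ell(w)=\val t^w$. For $j\notin Z$ the heights $\bar\eta_j=\nu_j$ vanish on $\sigma$ and are positive elsewhere. By (\ref{face}), $\sigma$ is a maximal simplex of $T(\bZ)$.

The leading term of $t$, restricted to $L$, solves (\ref{binomial}). The leading terms of the $y_j$ $(j\in\sigma)$ are determined by $\xi$. For given $(\bZ,\sigma)$, this leaves at most $d(\bZ)d_\sigma$ possibilities for the leading term of $t$.

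The leading term determines $t$. To see this, write (\ref{crit}) in a basis compatible with $W_1\subset\dots\subset W_k\subset\R^n$, and divide the $i$-th group of equations by $\zeta_i$. The system then has coefficients in the valuation ring. The Jacobian of its reduction is block triangular. The first $k$ diagonal blocks are invertible by (\ref{hessian}), and the last one because $\sigma$ is a basis. So the uniqueness in Hensel's lemma applies. Since $d_\sigma=d'_\sigma$, Lemma \ref{dimension} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{wild}}
Let $\mathcal N$ be the direct sum in the theorem, formed over $\cR^+$. The map $t^u\mapsto(\hat I^\tau_u)_{\bZ,\tau}$ is a horizontal map from the algebraic cohomology to $\mathcal N$. The polynomial $h$ is invertible both in $\mathbb K$ and in $\cR_\eta$. So over either ring the source becomes free with basis $\{t^u\}_{u\in\cB\cap M_\gamma}$, and the map has the same matrix, with entries in $\cR^+$.

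We first show that the map is surjective over $\mathbb K$. Let $f_\tau^-$ be the sum of the finitely many terms of $f_\tau$ of negative valuation, and $f_\tau^+$ the sum of those of positive valuation. All simple subquotients of $\mathcal N\otimes\mathbb K$ have the form $(\mathbb K,\vartheta_j+\pi\vartheta_jf^-)$, where $f^-$ is one of the $f^-_\tau$. If the cokernel is nonzero, there is a nonzero horizontal map $\xi$ from $\mathcal N\otimes\mathbb K$ to such a module that kills the image.

Comparing lowest terms shows that $\xi$ vanishes on the summands with $f_\tau^-\ne f^-$. On each of the others, $\xi=\exp(\pi f^+_\tau)\xi_\tau$, where $\xi_\tau$ is a constant linear form killing the images of the $\mathsf N_j$. So $\xi_\tau$ is determined by its values $\xi_{\tau,\beta}$ on the units of the rings $H_\beta$. By Lemma \ref{morse}, $f^-$ determines the flag $\bZ$ and the monomials $\lambda_j\zeta_i=x_j\tau^{w_j}$ $(j\in Z)$. Hence the $\tau$ that occur belong to one flag, and their characters $\tau_0$ agree on the $w_j$ with $j\in Z$.

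Fix $\beta$, and let $u\in M_\gamma\cap(A\beta+W)$. In the identity $\xi((\hat I_u^\tau)_\tau)=0$, keep the terms whose exponent in the variables outside $Z$ is $-\beta$, and take the lowest order. By (\ref{shape}) we obtain
$$\sum_\tau\xi_{\tau,\beta}\,c_\tau\,\tau_0(u-A\beta)=0,$$
with nonzero constants $c_\tau$ independent of $u$. The set $(\gamma+\Z^n)\cap(A\beta+W)$ is a coset of $L$. Adding a large multiple of $\sum_{j\in Z}w_j$ moves any of its points into $\delta$, and multiplies all terms of the relation by one factor. So the relation holds on the whole coset. Distinct characters of $L$ are linearly independent, and therefore all $\xi_{\tau,\beta}$ vanish. This contradiction proves surjectivity.

By Lemma \ref{count}, the matrix is square, with determinant $0\neq\mathsf D\in\cR^+$. The series $\mathsf D$ converges wherever $\ord x$ lies in the interior of a certain cone containing $\eta$ in its interior. The connection matrices are analytic where $\ord x$ lies in a neighborhood of the segment $\{\epsilon\eta:0<\epsilon\le\epsilon_0\}$, because one monomial of $h$ dominates there. On a connected region of this kind, $\mathsf D$ satisfies equations $\vartheta_j\mathsf D=a_j\mathsf D$ with analytic coefficients. At a zero of $\mathsf D$ all its derivatives would vanish, which would force $\mathsf D=0$. So $1/\mathsf D$ is analytic on the region and lies in $\cR_\eta$. The map is thus an isomorphism over $\cR_\eta$. \qed

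\section{Open questions}

The results above fall short of a complete explicit semistable reduction theorem in three respects. The first is that, at a prime which is not good, we know only the tame part of the local monodromy.

\begin{question}
Describe $\Hyp_\gamma\otimes\cR_\eta$ when $p$ is not good.
\end{question}

The second is that Theorem \ref{wild} is an isomorphism of modules with connection. We have not computed how Frobenius acts on the summands.

\begin{question}
Determine the Frobenius structure on the summands with $\bZ\neq\emptyset$. For Kloosterman sums it involves quadratic Gauss sums.
\end{question}

The third is that we have treated only the toric part of the boundary, and away from $\mathscr U$ only the monomial valuations of maximal rational rank.

\begin{question}
Find an explicit alteration over which $\Hyp_\gamma$ extends logarithmically across the remaining toric strata and across the discriminant. Does the lattice $\cH^\circ_\gamma$ extend with the same Hodge numbers?
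\end{question}

\end{document}
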